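# Covariant non-local corrections to the geometry and entropy of charged AdS black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Einstein–Maxwell gravity with a negative cosmological constant, corrected by local and non-local terms of second order in curvature. Previous treatments of its black holes replaced the operator $\ln\Box$ by a flat-space kernel or an ansatz, and omitted or guessed its metric variation. We compute both covariantly. This gives the corrected metric and Wald entropy of every non-extremal Reissner–Nordström–AdS black hole, to first order in the couplings and exactly in the charge and the AdS radius. The first law holds without a quantum pressure. The non-locality enters the entropy through two spectral scales, which we enclose between convergent bounds. For large neutral black holes we evaluate the relevant scale exactly, and for Schwarzschild our bounds exclude two previously proposed values. Near extremality the entropy acquires a term proportional to $\ln\ln(1/T)$, whose coefficient we determine.

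## 1 Introduction

The area law for black hole entropy [1] is the first term of an expansion. Local higher-curvature interactions correct it according to Wald's formula [2]. Loops of massless fields produce non-local interactions, which at second order in curvature contain the operator $\ln\Box$ [3, 4]. They lead to a logarithmic correction, whose coefficient is fixed by the trace anomaly [5] and is known for charged AdS black holes [6]. The anomaly determines neither the scale inside the logarithm nor the corrected geometry.

Several works have sought this information in the non-local action. Calmet and Kuipers treated the Schwarzschild black hole [7], and Campos Delgado the weakly charged one [8]. Pourhassan, Campos Delgado, Upadhyay, Farahani and Kumar extended the calculation to charged AdS black holes, through order $Q^2$ and first order in the cosmological constant [9]. These papers use the flat-space kernel of $\ln\Box$, omit its variation, and restore the first law by introducing a pressure.

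Xiao and Tian [10] obtained a first law without pressure for Schwarzschild, Reissner–Nordström and Schwarzschild–AdS black holes. They adopted the ansatz $\ln(\Box/\mu^2)\to-\ln(\mu^2r^2)$ and chose one of the variations allowed by the trace and conservation equations. They noted that no method was available to compute either the operator or its variation. More recently, Liu, Koshelev, Tokareva and Zhu [11] studied the leading large-distance correction to Schwarzschild by continuing $\Box^n$ to $n=0$.

In this work we carry out the covariant calculation, with no expansion in the charge or the cosmological constant. We write the logarithm as an integral over resolvents [4] and represent each resolvent by an auxiliary field. Auxiliary fields have been used for inverse powers of $\Box$ in [12], and non-local form factors on a two-dimensional black hole were studied in [13]. Here spherical symmetry reduces the tensor problem to radial equations, and the field equations can then be integrated. All results are of first order in the couplings of the curvature-squared action.

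The paper is organized as follows. Section 2 derives the corrected metric, eq. (2.18). Section 3 obtains the entropy, eq. (3.4), and evaluates the scales in it. Section 4 proves the first law and gives the near-extremal behaviour, eq. (4.7). We conclude in Section 5. The appendices contain the estimates and the spectral calculations.

## 2 Quantum corrections to the metric in AdS space

We take the action

$$\Gamma=\int d^4x\sqrt{-g}\left[\frac{R+6/L^2}{16\pi G}-\frac{F_{\mu\nu}F^{\mu\nu}}{16\pi}+\mathcal L_q\right],\tag{2.1}$$

$$\mathcal L_q=\hat R\Big(c_1-\alpha\ln\frac{\Delta}{\mu^2}\Big)\hat R+\hat R_{\mu\nu}\Big(c_2-\beta\ln\frac{\Delta}{\mu^2}\Big)\hat R^{\mu\nu}+\hat R_{\mu\nu\rho\sigma}\Big(c_3-\gamma\ln\frac{\Delta}{\mu^2}\Big)\hat R^{\mu\nu\rho\sigma}.\tag{2.2}$$

The couplings run as $c_3(\mu)=c_3(\mu_*)-\gamma\ln(\mu^2/\mu_*^2)$, and likewise $c_1$ with $\alpha$ and $c_2$ with $\beta$. The operator $\Delta=-\nabla^2$ is the self-adjoint tensor Laplacian of the smooth Euclidean section, as is appropriate in thermal equilibrium. Its logarithm is

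$$\ln\frac{\Delta}{\mu^2}=\int_0^\infty ds\left(\frac1{s+\mu^2}-\frac1{\Delta+s}\right).\tag{2.3}$$

A hat means that the curvature of empty AdS has been subtracted, so that $\hat R=R+12/L^2$. This is necessary because $\Delta$ annihilates covariantly constant tensors, on which (2.3) diverges. With an infrared cutoff $\Delta\to\Delta+k^2$, the subtraction changes the action only by Einstein–Hilbert and cosmological terms. Thus $G$ and $L$ are the renormalized parameters.

The Laplacian commutes with the splitting of the curvature into its Weyl, traceless Ricci and scalar parts. The Weyl and traceless Ricci parts carry the couplings

$$c_C=c_3,\quad b_C=\gamma,\qquad c_R=c_2+2c_3,\quad b_R=\beta+2\gamma .\tag{2.4}$$

The scalar part is quadratic in $\hat R$, which vanishes on the classical solution. Its first variation is therefore zero, and $c_1$ and $\alpha$ drop out. We do not use the non-local Gauss–Bonnet identity, which holds only up to cubic terms.

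Consider the metric

$$ds^2=-N(r)^2g(r)\,dt^2+\frac{dr^2}{g(r)}+r^2d\Omega^2 .\tag{2.5}$$

In an orthonormal frame ordered as $(\tau,r,\theta,\varphi)$, the Euclidean sectional curvatures are

$$k_{01}=-\frac{g''}2-\frac{3g'N'}{2N}-\frac{gN''}N,\quad k_{02}=-\frac{g'}{2r}-\frac{gN'}{rN},\quad k_{12}=-\frac{g'}{2r},\quad k_{23}=\frac{1-g}{r^2}.$$

The Weyl tensor has one independent component $\phi_0$, and the traceless Ricci tensor has two:

$$\phi_0=\tfrac2{\sqrt3}(k_{01}+k_{23}-k_{02}-k_{12}),\quad \phi_1=k_{01}-k_{23},\quad \phi_2=\sqrt2\,(k_{02}-k_{12}).\tag{2.6}$$

The squared norms of the two tensors are $\phi_0^2$ and $\phi_1^2+\phi_2^2$.

On triples $u=(u_0,u_1,u_2)$, with $\langle u,v\rangle=\int Nr^2\,u\cdot v\,dr$, the Laplacian acts as a radial operator $H=H_C\oplus H_R$. Its quadratic form, derived in Appendix A, is

$$q[u]=\langle u,Hu\rangle=\int Nr^2\left(g|u'|^2+u\cdot Vu\right)dr,\tag{2.7}$$

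$$u\cdot Vu=\frac g{r^2}\left[6u_0^2+2(\sqrt2u_1-u_2)^2\right]+\frac{(g'+2gN'/N)^2}{g}\,u_2^2 .\tag{2.8}$$

Regularity means that $u_0$, $u_1$ and $u_2/g$ are smooth at the horizon.

The classical solution has $N=1$ and $g=f$, with

$$f=1-\frac{2GM}r+\frac{GQ^2}{r^2}+\frac{r^2}{L^2},\qquad \phi=\left(\frac{4\sqrt3\,G(Mr-Q^2)}{r^4},\,-\frac{2GQ^2}{r^4},\,0\right).\tag{2.9}$$

We denote its outer horizon by $r_h$ and assume $L<\infty$ and $T_0=f'(r_h)/4\pi>0$.

Let $c=\mathrm{diag}(c_C,c_R,c_R)$ and $b=\mathrm{diag}(b_C,b_R,b_R)$. The quantum part of the action per unit time is

$$W=4\pi\langle\phi,E\rangle,\qquad E=\Big(c-b\ln\frac H{\mu^2}\Big)\phi .\tag{2.10}$$

By (2.3), $W$ is the stationary value of the local functional

$$4\pi\!\int\! dr\,Nr^2\Big\{\phi\cdot c\phi-\!\int_0^\infty\!\! ds\Big[\frac{\phi\cdot b\phi}{s+\mu^2}+g\,u_s'\cdot bu_s'+u_s\cdot b(V+s)u_s-2u_s\cdot b\phi\Big]\Big\},\tag{2.11}$$

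attained at $u_s=(H+s)^{-1}\phi$. We may therefore vary the metric at fixed $u_s$, and this includes the variation of $\ln\Delta$.

On the classical background define $P=2E_0/\sqrt3$, $Z=P+E_1$, and

$$\begin{gathered}B=\int_0^\infty ds\;u_s\cdot bu_s,\qquad B_2=b_R\int_0^\infty ds\;u_{s,2}^2,\\ K=\int_0^\infty ds\left[u_s'\cdot bu_s'+\frac{6b_Cu_{s,0}^2+2b_R(\sqrt2u_{s,1}-u_{s,2})^2}{r^2}\right].\end{gathered}\tag{2.12}$$

These integrals and their radial derivatives converge up to the horizon (Appendix A). By the equation for $u_s$, the braces in (2.11) equal $\phi\cdot E-(r^2fB')'/2r^2$. Hence

$$\begin{aligned}\frac{\delta W}{4\pi}=\int dr\Big\{&\Big[r^2\phi\cdot E-\tfrac12(r^2fB')'\Big]\delta N+2r^2E\cdot\delta\phi-r^2K\,\delta g\\ &-r^2B_2\Big[\frac{2f'}f\delta g'-\frac{f'^2}{f^2}\delta g+4f'\delta N'\Big]\Big\},\end{aligned}\tag{2.13}$$

where (2.6) gives

$$2r^2E\cdot\delta\phi=-r^2Z(\delta g''+2f\delta N''+3f'\delta N')+2rP(\delta g'+f\delta N')+2(E_1-P)\delta g-2\sqrt2\,rfE_2\,\delta N'.\tag{2.14}$$

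For compactly supported variations, integration by parts yields $\delta W=4\pi\int(r^2\phi\cdot E\,\delta N+J\delta N'+Y\delta g)\,dr$, with

$$J=2f(r^2Z)'-r^2f'Z+2rf(P-\sqrt2E_2)+\tfrac12r^2fB'-4r^2f'B_2,\tag{2.15}$$

$$Y=-(r^2Z)''-2(rP)'+2(E_1-P)-r^2K+2\Big(\frac{r^2f'B_2}f\Big)'+\frac{r^2f'^2B_2}{f^2}.\tag{2.16}$$

Both functions are smooth at $r_h$, because $B_2/f^2$ is smooth.

The Maxwell equation gives $F_{tr}=NQ/r^2$. Writing $g=1-2Gm(r)/r+r^2/L^2$, the action per unit time at fixed charge is $\int N(m'-Q^2/2r^2)\,dr+W$. The Euclidean symmetry group is compact, so this reduced action gives the correct field equations [14]:

$$m'=\frac{Q^2}{2r^2}+4\pi(J'-r^2\phi\cdot E),\qquad N'=-\frac{8\pi G}{r}\,Y.\tag{2.17}$$

The angular equation follows from these by the Bianchi identity. Integrating, we obtain the corrected geometry:

$$\boxed{\begin{aligned}N&=1+n,& n(r)&=8\pi G\int_r^\infty\frac{Y}{\tilde r}\,d\tilde r,\\ g&=f-\frac{2Gm_1}r,& m_1(r)&=4\pi J(r)+4\pi\int_r^\infty\tilde r^2\,\phi\cdot E\,d\tilde r .\end{aligned}}\tag{2.18}$$

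The two integration constants are fixed by $N(\infty)=1$ and by identifying $M$ with $m-4\pi J$ at infinity, which is the charge conjugate to $N$. The scale $\mu$ enters only through $c(\mu)+b\ln\mu^2$, so the solution is renormalization group (RG) invariant.

At large $r$, Appendix A gives $E_0=c_3(\sqrt6/L)\,\phi_0+O(r^{-4})$ and $E_1,E_2=O(r^{-7/2})$. Here $c_3(\sqrt6/L)$ is the running coupling at $\mu=\sqrt6/L$. It follows that $n=O(r^{-7/2})$ and $m_1(\infty)=-64\pi GM\,c_3(\sqrt6/L)/L^2$. The metric is thus asymptotically AdS, with no logarithm in its mass term. For $\gamma=0$ this is the known mass formula of quadratic gravity [15].

The formulas can be checked in two further ways. For $b=0$ and $L=\infty$ they give $n=16\pi G^2Q^2(c_2+4c_3)/r^4$, in agreement with the local terms of [8, 9]. They also apply to the interaction $C\Delta^2C$ on Schwarzschild, with $E=H^2\phi$ and $B=-2\phi\cdot H\phi$. The result is

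$$\frac{m_1'}{4\pi r^2}=-\frac{36r_h^2}{r^{10}}\Big(560-1488\frac{r_h}r+939\frac{r_h^2}{r^2}\Big).$$

This reproduces the $tt$ field equation of [11], allowing for the factor $1/2$ in their action. The last two coefficients test the term $B$, which comes from varying the operator.

## 3 Corrected entropy

At the classical horizon, (2.15) reduces to $J=-4\pi T_0r_h^2Z$. Hence

$$m_1(r_h)=W-16\pi^2T_0r_h^2Z(r_h),\qquad r_H=r_h+\frac{G\,m_1(r_h)}{2\pi r_hT_0},\tag{3.1}$$

where $r_H$ is the corrected horizon radius. We apply Wald's formula to the local action (2.11). For the metric (2.5) it reads $S=2\pi A\,\partial\mathcal L/\partial k_{01}$, where $A$ is the horizon area. Since $\partial\mathcal L_q/\partial k_{01}=2Z$,

$$S=\frac{\pi r_H^2}G+16\pi^2r_h^2Z(r_h)=\frac{\pi r_h^2}G+\frac W{T_0}.\tag{3.2}$$

The horizon value of the non-local field has cancelled against the shift of the area. The relation between the entropy shift and the on-shell action is known for local interactions [16]. Here it follows from the non-local field equations.

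For each block $X=C,R$, let $\phi_X$ be the corresponding part of $\phi$ and define

$$\ln\lambda_X=\frac{\langle\phi_X,\ln H_X\,\phi_X\rangle}{\langle\phi_X,\phi_X\rangle}.\tag{3.3}$$

The norms are elementary integrals of (2.9). The entropy at fixed $M$ and $Q$ is therefore

$$\boxed{\begin{aligned}S=\frac{\pi r_h^2}G&+\frac{192\pi G^2}{T_0}\Big(\frac{M^2}{3r_h^3}-\frac{MQ^2}{2r_h^4}+\frac{Q^4}{5r_h^5}\Big)\Big[c_3-\gamma\ln\frac{\lambda_C}{\mu^2}\Big]\\ &+\frac{16\pi G^2Q^4}{5r_h^5T_0}\Big[c_2+2c_3-(\beta+2\gamma)\ln\frac{\lambda_R}{\mu^2}\Big].\end{aligned}}\tag{3.4}$$

Each bracket is a running coupling evaluated at $\mu^2=\lambda_X$, so RG invariance is manifest. The scales $\lambda_X$ depend only on the classical geometry. Appendix B constructs upper and lower bounds that converge monotonically to them for all $M$, $Q$ and $L$.

Neither $c_2$ nor $\beta$ contributes to (3.4) at order $Q^2$. Both appear at that order in [8, 9], even for $L=\infty$. Those works truncate the metric at order $G^2$, but omitted terms such as $G^3MQ^2/r^5$ are equally large at the horizon.

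For neutral black holes we can be more explicit. With $w=r_h^2/L^2$,

$$S=\frac{\pi r_h^2}G+64\pi^2\frac{(1+w)^2}{1+3w}\Big[c_3-\gamma\ln\frac{\lambda_C}{\mu^2}\Big],\qquad \frac{\lambda_\flat}{r_h^2}+\frac{\lambda_\sharp}{L^2}\le\lambda_C\le\frac3{2r_h^2}+\frac{15}{2L^2}.\tag{3.5}$$

The number $\lambda_\sharp$ is the limit of $L^2\lambda_C$ for large black holes. With $a=\sqrt{2/3}$, it is given exactly by

$$\ln\lambda_\sharp=\Big(\sqrt6-\frac32\Big)\ln(3\sqrt6)+3\sin^2(\pi a)\int_0^\infty\frac{\nu\tanh(\pi\nu)\,\ln(9\nu^2+33/4)}{\cosh^2\pi\nu-\sin^2\pi a}\,d\nu .\tag{3.6}$$

In particular $3\sqrt6\le\lambda_\sharp\le15/2$. The number $\lambda_\flat$ is the limit of $r_h^2\lambda_C$ as $L\to\infty$, and it satisfies

$$0.238<9\ln2-6\le\ln\lambda_\flat<0.287 .\tag{3.7}$$

These statements are proved in Appendix B. The Schwarzschild entropy of [7] corresponds to $\ln\lambda_\flat=2-2\gamma_E\approx0.846$, and that of [10] to $\ln\lambda_\flat=-2/3$. Neither is the value given by the covariant operator.

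## 4 Thermodynamics

The electric potential $\Phi=\int_{r_H}^\infty F_{tr}\,dr=Q/r_h+\Phi_1$ receives the correction

$$\Phi_1=-\frac{GQ\,m_1(r_h)}{2\pi r_h^3T_0}+Q\int_{r_h}^\infty\frac n{r^2}\,dr .\tag{4.1}$$

The temperature is $T=N(r_H)g'(r_H)/4\pi=T_0+T_1$, with

$$T_1=T_0\,n(r_h)-\frac{G\,m_1'(r_h)}{2\pi r_h}+m_1(r_h)\,\partial_MT_0 .\tag{4.2}$$

To prove the first law, we vary $W$ along the classical family. We use (2.13) with $\delta N=0$ and $\delta g=\delta f=-2G\delta M/r+2GQ\delta Q/r^2$.

The boundary terms at infinity vanish. At the horizon, the moving endpoint contributes $-4\pi(r^2\phi\cdot E-\frac12r^2f'B')\delta r_h$. The integrations by parts contribute $4\pi[r^2Z\delta f'-(r^2Z)'\delta f-2rP\delta f]$. There we also have

$$\delta f=-f'\delta r_h,\qquad \delta f'=4\pi\delta T_0-f''\delta r_h,\qquad J'=f'(r^2Z)'-r^2f''Z+2rf'P+\tfrac12r^2f'B'.$$

Collecting terms gives

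$$\delta W=4\pi\int_{r_h}^\infty Y\delta f\,dr+16\pi^2r_h^2Z(r_h)\,\delta T_0+m_1'(r_h)\,\delta r_h .\tag{4.3}$$

Let $S_0=\pi r_h^2/G$. Using $Y=-rn'/8\pi G$ and the classical first law, the first term of (4.3) equals

$$-n(r_h)T_0\,\delta S_0-Q\,\delta Q\int_{r_h}^\infty\frac n{r^2}\,dr .$$

With (3.1) and (4.2) we then find

$$T_0\,\delta\Big(\frac W{T_0}\Big)+T_1\delta S_0=-Q\,\delta Q\int_{r_h}^\infty\frac{n}{r^2}\,dr-\frac{m_1(r_h)}{T_0}\big(\delta T_0-T_0\,\partial_MT_0\,\delta S_0\big).\tag{4.4}$$

The last bracket is $(\partial T_0/\partial Q)_{S_0}\delta Q=-GQ\,\delta Q/2\pi r_h^3$. The right-hand side is therefore $-\Phi_1\delta Q$, and to first order

$$\boxed{dM=T\,dS+\Phi\,dQ.}\tag{4.5}$$

Here $T$, $\Phi$ and $S$ have each been computed from the corrected solution. No pressure term is needed at fixed $L$.

On any branch where $T_0$ is monotonic at fixed charge, the Helmholtz free energy, entropy and specific heat follow from (3.2) and (4.5):

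$$\mathcal F(T,Q)=\mathcal F_0-W,\qquad S(T,Q)=S_0+\partial_TW,\qquad C_Q=C_{Q,0}+T\,\partial_T^2W .\tag{4.6}$$

The right-hand sides are evaluated on the classical black hole with the same $T$ and $Q$. All three quantities are RG invariant.

Finally, let $T\to0$ at fixed $Q\neq0$ and $L$. Denote the extremal radius by $r_0$ and put $w_0=r_0^2/L^2$, so that $GQ^2=r_0^2(1+3w_0)$. Appendix C proves that

$$\boxed{S(T,Q)-S_0(T,Q)=-\kappa\ln\ln\frac1{r_0T}+O(1),\qquad \kappa=32\pi^2\,\frac{12\gamma w_0^2+(\beta+2\gamma)(1+3w_0)^2}{1+6w_0}.}\tag{4.7}$$

The double logarithm has a simple origin. The curvature is nearly covariantly constant in the AdS$_2\times S^2$ throat, whose length grows as $\ln(1/T)$. The logarithm of $\Delta$ is then cut off by the diffusion time across the throat, which is proportional to this length.

For one scalar field, $\beta+2\gamma=1/5760\pi^2$ [4], so $\kappa\to1/180$ as $w_0\to0$. This equals the coefficient of $-\ln A$ in the extremal entropy [17], as expected if the horizon couplings run to $\mu^{-2}\sim r_0^2\ln(1/r_0T)$.

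## 5 Conclusions and outlook

We have solved the non-local curvature-squared model to first order around every non-extremal Reissner–Nordström–AdS black hole, keeping the covariant logarithm and its variation. The metric is given by quadratures of radial resolvents. Its Wald entropy is RG invariant and obeys the ordinary first law, so the pressure of [7–9] is a consequence of the approximations made there. The constants accompanying the logarithmic correction can now be computed to any accuracy.

These are statements about the action (2.1). On a black hole, $\nabla\nabla R$ and $R^2$ are comparable. Non-local terms of higher order in curvature can therefore change the metric and the finite part of the entropy, and we have not computed the full one-loop determinant. The Schwarzian modes that dominate at very low temperature [18] are also absent.

Equation (4.7) shows one limit of the truncation. Unless $\kappa=0$, the first-order entropy correction has no finite extremal limit. It would be useful to learn whether the cubic form factors remove this term, and to extend the calculation to rotating black holes.

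## A Action of $\ln(\Delta/\mu^2)$ on the curvature

**Radial operator.** The resolvent commutes with isometries, so it preserves static, spherically symmetric, reflection-invariant tensors. Along the two angular directions, the frame rotates in the $(1,2)$ and $(1,3)$ planes at the rate $\sqrt g/r$. Along $\tau$ it rotates in the $(0,1)$ plane at the rate $(g'+2gN'/N)/2\sqrt g$. A rotation at rate $\omega$ that mixes two eigenvectors with eigenvalue difference $d$ contributes $2\omega^2d^2$ to the squared derivative of a symmetric matrix.

As a matrix on two-forms, an invariant Weyl tensor has eigenvalue $2\psi$ on $e^{01}$ and $e^{23}$, and $-\psi$ on the other four. Its squared norm is $12\psi^2$. Each angular direction mixes two pairs with $d=3\psi$, and the $\tau$ direction contributes nothing. The total is $72\psi^2g/r^2$, which gives the potential $6g/r^2$.

An invariant traceless symmetric tensor has eigenvalues $u_1/2\pm u_2/\sqrt2$, $-u_1/2$, $-u_1/2$. The differences are $d_{01}=\sqrt2u_2$ and $d_{12}=d_{13}=u_1-u_2/\sqrt2$. These give the remaining terms of (2.8).

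**Spectral gap.** Let $r_-\ge0$ be the inner root of $r^2f$, and put $\xi=r-r_h$ and $\epsilon=(r_h-r_-)/2$. Then

$$r^2f=\xi(\xi+2\epsilon)\,\Pi,\qquad \Pi=1+\frac{r^2+(r_h+r_-)r+r_h^2+r_hr_-+r_-^2}{L^2}.\tag{A.1}$$

In particular $f\ge\xi^2/L^2$. Integration by parts gives

$$\|u\|^2=-\tfrac23\int(r^3-r_h^3)\,u\cdot u'\,dr\le2\|u\|\,\|\xi u'\|.$$

Since $V\ge0$, it follows that

$$H\ge\frac1{4L^2},\tag{A.2}$$

uniformly in the temperature.

**Decay.** Let $\psi$ be regular, with all derivatives $(r\partial_r)^j\psi=O(r^{-k})$. Take $k=3$ or $4$ in the Weyl block and $k=7/2$ in the Ricci block. We claim that $u=(H+s)^{-1}\psi$ obeys

$$(r\partial_r)^ju=O\big(r^{-k}/(1+s)\big)\quad\text{uniformly in } s\ge0 .\tag{A.3}$$

By (A.2), $\|H^ju\|=\|(H+s)^{-1}H^j\psi\|=O(1/(1+s))$. Elliptic regularity then gives (A.3) on compact sets, including the horizon.

At large $r$ we use Kato's inequality $(H_0+v+s)|u|\le|\psi|$. Here $H_0$ is the scalar Laplacian and $v$ is the least eigenvalue of $V$ in the block. This eigenvalue tends to $6/L^2$ in the Weyl block and to $2/L^2$ in the Ricci block. We have $H_0r^{-k}\simeq-k(k-3)r^{-k}/L^2$, and in each case $k(k-3)$ is smaller than the limit of $L^2v$. Thus $r^{-k}$ is a strict supersolution, and the maximum principle bounds $|u|$ as claimed. The same argument bounds $H^ju$, and the radial equation then bounds the derivatives.

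We apply (A.3) to $\phi$ and to the identity

$$u_s-\frac\phi{s+\mu^2}=\frac{(H+s)^{-1}(\mu^2-H)\phi}{s+\mu^2}.\tag{A.4}$$

All the $s$-integrands in Section 2 are then $O((1+s)^{-2})$. In the Weyl block, $Hr^{-3}=3f'r^{-4}$, so $(H-6/L^2)\phi_0=O(r^{-4})$. Taking $\mu^2=6/L^2$ and $k=4$ in (A.4) gives the asymptotic form of $E_0$ used in Section 2.

At fixed $\xi$, the forms $q$ depend smoothly on $M$ and $Q$ and have a common domain. Hence $u_s$ is differentiable in these parameters, as required in Section 4.

## B Explicit evaluation of the scales $\lambda_X$

**Convergent bounds.** In the Weyl block, let $\mathcal V_k$ be spanned by $r^{-j}$ with $3\le j\le k+3$. In the Ricci block, use $(r^{-j},0)$ and $(0,fr^{-j-2})$ with $4\le j\le k+4$. For $k\ge1$ these spaces contain $\phi_X$.

Their union is a core for $H_X$. Indeed, regular functions of compact support form a core, because the Euclidean section is complete. After dividing by the lowest basis element in each component, such functions can be approximated in $C^2$ by polynomials in $x=r_h/r\in[0,1]$.

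All matrix elements are rational in the black hole parameters. For example, in the Weyl block, with $\vartheta=GQ^2/r_h^2$ and $w=r_h^2/L^2$,

$$\langle x^i,x^j\rangle=\frac{r_h^3}{i+j-3},\qquad \langle x^i,Hx^j\rangle=r_h\frac{ij+6}{i+j}\Big[\frac1{i+j-1}-\frac\vartheta{i+j+1}+\frac{3w}{i+j-3}\Big].\tag{B.1}$$

For $u\in\mathcal V_k$, put $\rho=\phi_X-(H+s)u$ and $\mathcal G_u=2\langle u,\phi_X\rangle-\langle u,(H+s)u\rangle$. Then $\langle\phi_X,(H+s)^{-1}\phi_X\rangle=\mathcal G_u+\langle\rho,(H+s)^{-1}\rho\rangle$, and (A.2) gives

$$\mathcal G_u\le\langle\phi_X,(H+s)^{-1}\phi_X\rangle\le\mathcal G_u+\frac{\|\rho\|^2}{s+1/(4L^2)}.\tag{B.2}$$

Optimizing each side over $\mathcal V_k$ gives rational functions of $s$. They are monotone in $k$, and they converge to the middle term by the core property. The choice $u=\phi_X/(s+\mu^2)$ shows that the resulting integrals (2.3) converge. By monotone convergence, the corresponding upper and lower bounds tend to $\lambda_X$. The upper bound is (3.3) with $H_X$ replaced by its compression to $\mathcal V_k$.

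**Neutral black holes.** For $Q=0$ we have $\phi_0\propto x^3$ and $f=(1-x)+w(x^{-2}-x)$. The Weyl form is linear in $f$, so it is a sum of a flat part and a planar part. Define $\lambda_\flat/r_h^2$ and $\lambda_\sharp/L^2$ by applying (3.3) to these two parts. The compressions converge for each part, since this needs only the first inequality of (B.2) and approximation in the form norm.

For positive matrices, $\lambda$ is homogeneous of degree one in $H$, and $\ln\lambda$ is concave by operator concavity of the logarithm. Hence $\lambda$ is superadditive. Applying this to the compressions and letting $k\to\infty$ gives the lower bound in (3.5). The upper bound is the compression to $x^3$.

Next let $w\to0$ or $w\to\infty$ in the upper bound at fixed $k$, and then let $k\to\infty$. Together with the lower bound, this identifies $\lambda_\flat$ and $\lambda_\sharp$ with the limits stated in Section 3.

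**The flat part.** Set $r_h=1$. For a positive function $v$,

$$q[u]-\langle u,(Hv/v)u\rangle=\int r^2fv^2\,[(u/v)']^2dr\ge0 .$$

The choice $v=x^2$ gives $H\ge4x^2-2x^3$. Operator monotonicity of the logarithm then yields

$$\ln\lambda_\flat\ge\int_0^13x^2\ln(4x^2-2x^3)\,dx=9\ln2-6 .$$

In the orthonormal basis $\sqrt3\,x^3$, $\sqrt{80}\,(x^4-\frac34x^3)$, eq. (B.1) gives the matrix

$$\begin{pmatrix}3/2&3\sqrt{15}/14\\3\sqrt{15}/14&5/2\end{pmatrix}.$$

Its spectral decomposition gives

$$\ln\lambda_\flat\le\sum_\pm\Big(\frac12\mp\frac7{4\sqrt{46}}\Big)\ln\Big(2\pm\frac{\sqrt{46}}7\Big)=0.2865\ldots$$

This proves (3.7).

**The planar part.** Set $L=1$ and $z=x^3$. With the measure $dz/z^2$ on $(0,1)$, the normalized source is $z$ and

$$H=-9z^2\partial_z(1-z)\partial_z+6(1-z).$$

This is a hypergeometric operator, diagonalized by the Jacobi transform [19]. It has one bound state $z^a$, with $a=\sqrt{2/3}$ and eigenvalue $9a=3\sqrt6$. The weight of this state in the source is $(2a-1)/a^2=\sqrt6-3/2$.

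The continuum has eigenvalues $9\nu^2+33/4$ and regular eigenfunctions

$$e_\nu=z^{1/2+i\nu}\,{}_2F_1\big(\tfrac12+i\nu+a,\tfrac12+i\nu-a;1;1-z\big).$$

As $z\to0$ they behave as $A_\nu z^{1/2+i\nu}+\text{c.c.}$, with $A_\nu=\Gamma(-2i\nu)/[\Gamma(\frac12-i\nu-a)\Gamma(\frac12-i\nu+a)]$. The Plancherel density and the overlap with the source are

$$\frac1{2\pi|A_\nu|^2}=\frac{\nu\sinh2\pi\nu}{\cosh^2\pi\nu-\sin^2\pi a},\qquad \langle z,e_\nu\rangle=\frac{\Gamma(\frac12+i\nu)\Gamma(\frac12-i\nu)}{\Gamma(1+a)\Gamma(1-a)}=\frac{\sin\pi a}{a\cosh\pi\nu}.$$

The density times the squared overlap is the weight in (3.6). Expanding its denominator in $\sin^2\pi a$ produces the series of $\arcsin^2$, and the total continuum weight is $(1-a)^2/a^2$. The two weights sum to one, which confirms that the spectrum is complete.

## C The near-extremal limit

We treat one block at a time and set $r_0=1$. We use $\epsilon$ as parameter and $\xi$ as coordinate, and write

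$$y=\xi+\epsilon,\qquad \bar r=r-y,\qquad p=r^2f=(y^2-\epsilon^2)\Pi,\qquad \ell^2=\frac1{1+6w_0}.$$

At fixed $Q$, the radius $\bar r$ is smooth in $\epsilon$, and $d\epsilon/dT=2\pi\ell^2+O(\epsilon)$. All error bounds below are uniform in $s$ and in small $\epsilon$.

Let $I=\langle\phi,\ln(H/\mu^2)\phi\rangle$. We differentiate its stationary representation at fixed $\xi$. By (A.2) and (A.4), the terms that do not come from $q$ are $O((1+s)^{-2})$. Thus

$$\frac{dI}{d\epsilon}=\int_0^\infty ds\;\dot q[u_s]+O(1),\qquad \dot q=\partial_\epsilon q .\tag{C.1}$$

Define

$$D[u]=\int\big(p|u'|^2+r^2u\cdot Vu\big)\frac{d\xi}y .$$

We have $\partial_\epsilon p=2\xi\Pi+O(p)$, and both $\partial_\epsilon\ln f$ and $\partial_\epsilon\ln f'$ are $O(1+1/y)$. Hence $|\dot q|$ is bounded by a constant times $q+D$.

Suppose that $(H+s)e=\rho$. We multiply by $r^2e/y$ and integrate by parts. Since $(p/y^2)'\ge2\epsilon^2\Pi/y^3$, this gives

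$$D[e]+\epsilon^2\int\frac{\Pi|e|^2}{y^3}\,d\xi\le\langle e,\rho/y\rangle .\tag{C.2}$$

**The range $s\ge1$.** Write $u_s=(\phi-e)/s$ with $e=(H+s)^{-1}H\phi$. For $y\le1$ we have $H\phi=O(y)$, because $\phi_2=0$. Then (C.2) gives $D[e]=O(1)$, and $\dot q[u_s]=O(s^{-2})$. This range contributes $O(1)$ to (C.1).

**The range $0<s\le1$.** Define $\sigma>0$ by $\sigma(\sigma+1)=s\ell^2$, and set

$$\eta=\frac yr,\qquad \chi=\frac{1-\eta^\sigma}s,\qquad U=\chi\phi .$$

Then $0\le\chi\le\ell^2\ln(1/\eta)$, and

$$p\chi'=-\frac\sigma s\,\eta^\sigma\Big(y-\frac{\epsilon^2}y\Big)\frac{\Pi\bar r}r .$$

For $y\le1$ it follows that $r^{-2}(p\chi')'=-\eta^\sigma+O(y+\epsilon^2/y^2)$. The difference $e=u_s-U$ solves $(H+s)e=\rho$, with

$$\rho=\big[\eta^\sigma+r^{-2}(p\chi')'\big]\phi-\chi H\phi+2f\chi'\phi' .$$

This source is $O\big(y\ln(2/y)+\epsilon^2/y^2\big)$ for $y\le1$ and $O(r^{-3})$ beyond. By (A.2), both $\|e\|$ and $q[e]$ are $O(1)$. The Cauchy–Schwarz inequality bounds the right-hand side of (C.2) by a constant times

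$$1+\Big(\epsilon^2\int\frac{|e|^2}{y^3}\,d\xi\Big)^{1/2}.$$

The square root can be absorbed into the left-hand side, so $D[e]=O(1)$.

Directly from the definition of $U$, we have $q[U]=O(1)$ and $D[U]=O(1/s)$. A second use of Cauchy–Schwarz gives $\dot q[u_s]=\dot q[U]+O(s^{-1/2})$, and this error is integrable.

Let $\phi_*$ be the value of $\phi$ on the extremal horizon. The only unbounded term in $\dot q[U]$ is $2\int\xi\Pi\chi'^2|\phi|^2d\xi$. Therefore

$$\dot q[U]=\frac{2\ell^2|\phi_*|^2}{(1+\sigma)^2}\int_\epsilon^1(y-\epsilon)\,y^{2\sigma-2}dy+O(1)=\ell^2|\phi_*|^2\,\frac{1-\epsilon^{2\sigma}}\sigma+O(1).$$

Integrating with $ds=(1+2\sigma)\,d\sigma/\ell^2$, we obtain

$$\frac{dI}{d\epsilon}=|\phi_*|^2\ln\ln\frac1\epsilon+O(1).\tag{C.3}$$

The local terms of $W$ are smooth in $\epsilon$. Summing over the two blocks and restoring $r_0$ gives

$$\partial_TW=-8\pi^2\ell^2r_0^2\,(\phi_*\cdot b\phi_*)\ln\ln\frac1{r_0T}+O(1),\qquad \ell^2=\frac{r_0^2}{1+6w_0}.$$

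From (2.9), $\phi_{*,0}^2=48/L^4$ and $\phi_{*,1}^2=4(1+3w_0)^2/r_0^4$. Substituting these values and using (4.6) proves (4.7).
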